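\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{When a hyperplane cuts the same fraction of $d+1$ measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akopyan and Karasev gave a sufficient condition for a hyperplane to cut off equal positive fractions of $d+1$ measures in $\R^d$. Their condition makes a certain winding number vanish. We show that it is enough for this number to be even, or just different from $\pm1$ if the convex hulls of the supports have no transversal flat of codimension two, and that these conditions are optimal. In every dimension we also determine exactly which colored convex hulls guarantee a balanced hyperplane for a finite point set.
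\end{abstract}

\maketitle

\section{Introduction}

By the ham sandwich theorem~\cite{ST,St}, one hyperplane can halve $d$ absolutely continuous probability measures in $\R^d$. With one more measure halving is in general impossible. Bereg and Kano~\cite{BK}, working with three-colored point sets in the plane, asked for less: the fractions cut off must be equal and positive, but their value is not fixed in advance. Even this fails for measures placed at the vertices of a simplex, so one has to find the assumptions that make it possible.

Throughout, $d\ge2$ and all measures are finite and absolutely continuous. We put $H(u,s)=\{x:\langle x,u\rangle\ge s\}$. The points $(u,s)\in S^d$ parameterize the halfspaces, with $\emptyset$ and $\R^d$ at the poles. For probability measures $\mu_0,\dots,\mu_d$ the vector
\[
\mu(H)=(\mu_0(H),\dots,\mu_d(H))
\]
depends continuously on $H\in S^d$. We call $H$ \emph{balanced, with fraction $t$}, if $\mu(H)=t\one$ and $0<t<1$, where $\one=(1,\dots,1)$. The known result is the following.

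\begin{theorem}[Akopyan and Karasev~\cite{AK}]\label{thm:AK}
Let $\varepsilon\in(0,1/2)$. If no halfspace satisfies $\mu_0(H)<\mu_1(H)<\dots<\mu_d(H)<\varepsilon$, then there is a balanced halfspace with fraction in $[\varepsilon,1/2]$.
\end{theorem}

We replace this assumption by a condition on one integer. By the degree of a nowhere zero map $S^{n-1}\to\R^n$ we mean the degree of its normalization.

\begin{definition}
Let $t\in(0,1)$. If no balanced halfspace has fraction $t$, the \emph{winding number} $D(t)$ is the degree of the map $H\mapsto\mu(H)-t\one$ from $S^d$ to $\R^{d+1}\setminus\{0\}$.
\end{definition}

\begin{remark}
Under the assumption of Theorem~\ref{thm:AK} the image of $\mu$ misses the ray $\varepsilon\one-r(d+1,d,\dots,1)$, $r>0$. So either a balanced halfspace has fraction $\varepsilon$, or $D(\varepsilon)=0$. Any other ray from $\varepsilon\one$ would serve equally well. On the other hand, the uniform measures on thin neighborhoods of the three main diagonals of a convex hexagon have $D(\varepsilon)=\pm2$ for all small $\varepsilon$ (see Section~\ref{sec:hulls}). For these $\varepsilon$ they violate the assumption of Theorem~\ref{thm:AK} under every numbering.
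\end{remark}

Our main theorem contains Theorem~\ref{thm:AK} as part of the case $D(\varepsilon)=0$.

\begin{theorem}\label{thm:main}
Let $\mu_0,\dots,\mu_d$ be probability measures in $\R^d$ and let $\varepsilon\in(0,1/2)$. Suppose that $D(\varepsilon)$ is defined and that one of the following holds:
\begin{enumerate}
\item[(i)] $D(\varepsilon)$ is even;
\item[(ii)] $D(\varepsilon)\ne\pm1$, and the measures are concentrated on open convex sets $U_0,\dots,U_d$ such that no $(d-2)$-flat meets all of them.
\end{enumerate}
Then there is a balanced halfspace with fraction in $(\varepsilon,1/2]$.
\end{theorem}

The theorem is optimal in two senses. No further value of the winding number forces a cut, and every tuple of measures that has a cut is a limit of tuples to which the theorem applies.

\begin{theorem}\label{thm:sharp}
{\rm(a)} Let $U_0,\dots,U_d$ be nonempty open convex sets. If some $(d-2)$-flat meets all of them, then for every odd $k$ there are probability measures concentrated on these sets with no balanced halfspace and with $D(t)=k$ for all $t$. Without such a flat this still holds for at least one of $k=\pm1$.

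{\rm(b)} Let $\varepsilon\in(0,1/2)$. A tuple of $d+1$ probability measures has a balanced halfspace with fraction in $[\varepsilon,1/2]$ if and only if it is a limit in total variation of tuples each having even $D(t)$ for some $t\in[\varepsilon,1/2)$.
\end{theorem}

Part (i) of Theorem~\ref{thm:main} follows quickly from Borsuk's theorem that odd maps have odd degree~\cite{Bo}. Kano and Kyn\v{c}l~\cite{KK} applied that theorem to the same map $\mu$, to show that its image meets every line through $\frac12\one$. Related statements on $d+1$ measures were obtained by Frick and Wellner~\cite{FW}, and winding numbers of antipodal curves were used for other balanced partitions in~\cite{B+}. The main work here lies in part (ii) and in the converse statements. For the different problem of cutting prescribed fractions of $d$ separated measures, see~\cite{BHJ,Br}.

In the original setting of Bereg and Kano we get a complete answer.

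\begin{corollary}\label{cor:plane}
Let $P$ be a convex polygon with vertices colored in three colors. The following are equivalent:
\begin{enumerate}
\item[(a)] every set in general position with equally many points of each color, whose convex hull is the colored polygon $P$, has a balanced line;
\item[(b)] the color changes an even number of times along the boundary of $P$.
\end{enumerate}
\end{corollary}

Sections~\ref{sec:linear} and~\ref{sec:proof} prove Theorem~\ref{thm:main}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp} and a criterion for measures known only outside a convex body. In Section~\ref{sec:discrete} we obtain Corollary~\ref{cor:plane} and its analogue in every dimension. In Section~\ref{sec:hulls} we prescribe the convex hull of each support. There the parity condition turns out to be necessary and sufficient in the plane, but not necessary for $d\ge3$.

\section{Maps that are linear on pairs of points}\label{sec:linear}

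Part (ii) of Theorem~\ref{thm:main} rests on a restriction on the degree of the following maps.

\begin{definition}
Let $\cA$ be a compact convex set of real $d\times d$ matrices. A continuous map $M\colon S^{d-1}\to\R^d$ is an \emph{$\cA$-map} if for any $u,v\in S^{d-1}$ there is $A\in\cA$ with $M(u)=Au$ and $M(v)=Av$.
\end{definition}

The $\cA$-maps form a convex set containing $\cA$. They are odd, as one sees by taking $v=-u$.

\begin{theorem}\label{thm:linear}
If every matrix in $\cA$ has rank at least $d-1$, then every nowhere zero $\cA$-map $M$ has degree $\pm1$.
\end{theorem}

\begin{proof}
We may assume that $M$ is smooth. Indeed, a small closed neighborhood $\cA'$ of $\cA$ satisfies the same assumptions, and $M\circ g$ is an $\cA'$-map for every rotation $g$ near the identity. Averaging over such $g$ with a smooth weight gives a smooth $\cA'$-map close to $M$.

Let $N$ be a smooth $\cA$-map with $N(u_0)=0$. We claim that
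\begin{equation}\label{eq:zeros}
\text{$N$ vanishes only at $\pm u_0$, and its differential at $u_0$ is injective.}
\end{equation}
Another zero would give a matrix in $\cA$ with a two-dimensional kernel. For a unit vector $w\perp u_0$, apply the definition to $u_0$ and $u_0\cos\theta+w\sin\theta$, and let $\theta\to0$. We obtain $A\in\cA$ with $Au_0=0$ and $Aw=dN_{u_0}(w)$. By the rank assumption $Aw\ne0$, which proves the claim.

Now move from $M$ along a segment to some matrix of $\cA$. If no map on this segment has a zero, then $M$ has the degree of an invertible linear map and we are done. Otherwise let $N$ be the first map with a zero, say $N(u_0)=0$. Take $A\in\cA$ with $Au_0=0$ and put
\[
N_r=(1-r)N+rA,\qquad 0\le r\le1.
\]
Every $N_r$ satisfies \eqref{eq:zeros}. Choose a unit normal $n_r$ to the image of its differential at $u_0$, continuously in $r$, and let $p_r$ be the orthogonal projection along $n_r$.

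By the inverse function theorem and compactness there is a small spherical cap $V$ around $u_0$ with two properties. Each $p_rN_r$ vanishes in $V$ only at $u_0$, and $p_0M'$ is injective on $V$ for every $M'$ that is $C^1$-close to $N$. Let $c>0$ be a lower bound for all $|N_r|$ outside $V\cup(-V)$. Fix $0<\eta<c/2$ and put
\[
N_r^\pm(u)=N_r(u)\pm\eta\langle u,u_0\rangle n_r.
\]
These odd maps have no zeros outside $V\cup(-V)$. Applying $p_r$ shows that the only possible zero in $V$ is $u_0$, where the value is $\pm\eta n_r$. So they have no zeros at all. The maps $N_1^\pm$ are linear, and therefore $|\deg N_0^\pm|=1$.

Take $M'$ on the segment from $M$ to $N$, different from $N$ but very close to it. Then $\deg M'=\deg M$. The map $p_0M'$ has at most one zero in $V$, and at that point $M'=\gamma n_0$ with $\gamma\ne0$. Let $\pm$ be the sign of $\gamma$, or either sign if there is no such point. Then the maps
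\[
M'(u)\pm\tau\langle u,u_0\rangle n_0,\qquad 0\le\tau\le\eta,
\]
have no zeros. For $\tau=\eta$ this map differs from $N_0^\pm$ by the small map $M'-N$, so it has the same degree. Hence $|\deg M|=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Suppose that no balanced halfspace has fraction in $[\varepsilon,1/2]$. Then $D(\varepsilon)=D(1/2)$ by homotopy invariance. The map $H\mapsto\mu(H)-\frac12\one$ is odd, so $D(1/2)$ is odd. This proves the theorem in case (i).

In case (ii) we have to show that $D(1/2)=\pm1$. This number is unchanged by small perturbations in total variation. So we may assume that $\mu_i$ is supported on a convex body $K_i\subset U_i$ and has positive density there. Put
\[
\pi(y_0,\dots,y_d)=(y_1-y_0,\dots,y_d-y_0).
\]
For $u\in S^{d-1}$ let $q_i^t(u)$ be the unique $s$ with $\mu_i(H(u,s))=t$. Extend this continuous function to $\R^d$ by positive homogeneity, and write $q^t=(q^t_0,\dots,q^t_d)$. The number $\mu_i(H(u,s))-t$ has the same sign as $q_i^t(u)-s$. So $D(t)$ is the degree of $(u,s)\mapsto q^t(u)-s\one$. In the coordinates $(\pi y,y_0)$ this map is $(\pi q^t(u),q_0^t(u)-s)$, which is homotopic to $(\pi q^t(u),-s)$. With a suitable orientation of $S^d$, which we fix from now on,
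\begin{equation}\label{eq:quantile}
D(t)=\deg\bigl(\pi q^t\colon S^{d-1}\to\R^d\setminus\{0\}\bigr).
\end{equation}

Next we use a standard observation (compare~\cite{BHJ}): any two hyperplanes halving $\mu_i$ have a common point in $K_i$. Otherwise the section of $K_i$ by the first hyperplane lies strictly on one side of the second. The half of $K_i$ on the other side of the second hyperplane is convex and misses the first one. So it lies in one of the halves cut by the first hyperplane, and it omits an open part of that half. This is impossible, since both have measure $1/2$.

Hence for any $u,v\in S^{d-1}$ there are points $y_i\in K_i$ with $q_i^{1/2}(u)=\langle y_i,u\rangle$ and $q_i^{1/2}(v)=\langle y_i,v\rangle$. This says that $\pi q^{1/2}$ is an $\cA$-map, where $\cA$ consists of the matrices with rows $y_1-y_0,\dots,y_d-y_0$, for $y_i\in K_i$. The rank of such a matrix is the dimension of the affine hull of $y_0,\dots,y_d$, which is at least $d-1$ by assumption. Theorem~\ref{thm:linear} and \eqref{eq:quantile} give $D(1/2)=\pm1$. \qed

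\section{Sharpness of the conditions}\label{sec:sharp}

To construct measures without a balanced halfspace we start from a complex charge. For odd $k>0$ put $\zeta_{\pm k}(u)=(u_1\pm\ii u_2)^k$.

\begin{lemma}\label{lem:core}
For every odd integer $k$ there is a bounded function $f\colon\R^d\to\mathbb C$, supported in the unit ball, such that
\[
\int_{H(u,s)}f=c(s)\,\zeta_k(u)\qquad(|u|=1,\ s\in\R).
\]
Here $c$ is continuous, $c(s)\neq0$ exactly when $|s|<1$, and $c$ is real and positive on some interval $[s_0,1)$ with $0<s_0<1$. In particular $\int f=0$.
\end{lemma}

\begin{proof}
By conjugation we may assume $k>0$. Let $\psi(x)=(1-|x|^2)_+^{k+1}$ and $f_0=-(\partial_1+\ii\partial_2)^k\psi$. The integral of $\psi$ over the hyperplane $\langle x,u\rangle=s$ is $R(s)=C(1-s^2)_+^a$, where $C>0$ and $a=k+(d+1)/2$. Integration over these hyperplanes turns $\partial_j$ into $u_j\,d/ds$. Therefore
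\[
\int_{H(u,s)}f_0=b(s)\zeta_k(u),\qquad b=R^{(k-1)}.
\]
On $(-1,1)$ the function $b$ is a power of $1-s^2$ times a polynomial, so it has finitely many zeros there. Since $k-1$ is even, $b(0)\ne0$, and $b(s)>0$ for $s<1$ close to $1$. Thus for $\lambda<1$ close to $1$ the functions $b(s)$ and $b(s/\lambda)$ have no common zero in $(-1,1)$. Take $f(x)=f_0(x)+\ii\lambda^{-d}f_0(x/\lambda)$. Then $c(s)=b(s)+\ii b(s/\lambda)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
For arbitrary $U_i$, concentrate the measures near affinely independent points of the $U_i$. No hyperplane meets all the supports, so nothing is balanced, and $D=\pm1$ by Theorem~\ref{thm:main}(ii).

Now let a $(d-2)$-flat $E$ meet all $U_i$. Choose $p_i\in U_i\cap E$ with $p_2,\dots,p_d$ affinely independent. After a similarity, $E=\{x_1=x_2=0\}$ and the unit ball around $p_i$ lies in $U_i$. Let $\rho$ be the uniform probability density on the unit ball, take $f$ from Lemma~\ref{lem:core}, and let $\eta>0$ be small. The densities of $\mu_0,\mu_1,\mu_2,\dots,\mu_d$ are
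\[
\rho+\eta\operatorname{Re}f,\quad\rho+\eta\operatorname{Im}f,\quad\rho,\ \dots,\ \rho,
\]
translated by $p_0,p_1,p_2,\dots,p_d$ respectively.

Suppose that $H=H(u,s)$ is balanced and $|u|=1$. Then the numbers $s-\langle p_j,u\rangle$, $j\ge2$, are equal and lie in $(-1,1)$. So $u\perp E$ and $|s|<1$, and we get a contradiction:
\[
(\mu_0-\mu_2)(H)+\ii(\mu_1-\mu_2)(H)=\eta c(s)\zeta_k(u)\ne0 .
\]
Thus no halfspace is balanced, and $D(t)$ is constant. To compute it, compare $\mu(H(u,s))-\frac12\one$ with
\[
\bigl(c(0)\zeta_k(u),\ \langle p_2,u\rangle-s,\ \dots,\ \langle p_d,u\rangle-s\bigr)\in\mathbb C\times\R^{d-1}.
\]
The last $d-1$ coordinates of the two maps have the same signs. They all vanish only if $u\perp E$ and $s=0$, and there the complex coordinates are nonzero and differ by the factor $\eta$. So the linear homotopy between the maps has no zeros. Since $u_1$, $u_2$ and the forms $\langle p_j,u\rangle-s$ are linear coordinates on $\R^{d+1}$, the degree is $\pm k$, with a sign independent of $k$. Every odd value is therefore attained.
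\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
The ``if'' part follows from Theorem~\ref{thm:main} and the compactness of $S^d$.

For the converse, let $w_0\in S^d$ be a balanced halfspace with fraction in $[\varepsilon,1/2]$. Identify $\R^d$ with an open hemisphere by central projection, and let $\sigma$ be the spherical measure on it. After a small change, each $\mu_i$ is the sum of a positive multiple of $\sigma$ and a measure with a smooth compactly supported density. By adjusting the masses on the two sides of the hyperplane we also arrange $\mu(w_0)=t\one$ with $t\in[\varepsilon,1/2)$. The map $G=\mu-t\one$ is smooth away from the poles. Its zero set $Z$ misses the poles and is disjoint from $-Z$.

Every smooth odd function $\varphi$ on $S^d$ has the form $\varphi(w)=\int_{\langle z,w\rangle\ge0}g(z)\,dz$ with $g$ smooth and odd~\cite{Ru}. If $\varphi$ vanishes at the poles, then the restriction of $2g$ to our hemisphere is the density of a charge with total mass zero and with value $\varphi(H)$ on each halfspace $H$. This density is bounded with respect to $\sigma$.

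Apply this to the coordinates of $(\theta\Psi)(w)-(\theta\Psi)(-w)$. Here $\Psi\colon\R^{d+1}\to\R^{d+1}$ is a small affine map, and $\theta$ is a fixed smooth cutoff, equal to $1$ near $Z$ and supported in a small neighborhood of $Z$. Affine maps form a finite-dimensional space, so the resulting charges are small with $\Psi$. Adding them gives probability measures close to $\mu$, for which $G$ becomes $G+\Psi$ near $Z$ and changes little elsewhere. It thus suffices to find an arbitrarily small affine $\Psi$ such that $G+\Psi$ is nowhere zero and has even degree.

First add a small linear map vanishing at $w_0$, to make the differential of $G$ at $w_0$ injective. Then add $(1-\langle w,w_0\rangle)y$, where $y$ is small and lies outside the null set of values of $-G(w)/(1-\langle w,w_0\rangle)$, $w\ne w_0$. Now $w_0$ is the only zero, so near the origin the image is a single smooth sheet. The degrees around points on the two sides of this sheet differ by one. Subtracting a small constant vector on the appropriate side gives even degree.
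\end{proof}

The next criterion is the source of the remaining converse statements. Let $h_B$ denote the support function of a convex body $B$. Given measures $\nu_0,\dots,\nu_d$, a \emph{completion in $B$} is a tuple of measures $\mu_i$ with equal total masses such that each $\mu_i-\nu_i$ is a nonnegative measure concentrated on $B$. Balanced halfspaces of a completion are those of the normalized measures.

\begin{theorem}\label{thm:completion}
Suppose that $\omega(u)=\pi\nu\bigl(H(u,h_B(u))\bigr)$ is nowhere zero on $S^{d-1}$.

If $\deg\omega$ is even, then every completion in $B$ has a balanced halfspace whose boundary meets $B$. If $\deg\omega$ is odd, then some completion in $B$ has $\pi\mu(H)\ne0$ whenever $\partial H$ meets $B$.
\end{theorem}

\begin{proof}
Place the origin in the interior of $B$. For any completion, the maps $u\mapsto\pi\mu(H(u,rh_B(u)))$, $0\le r\le1$, connect an odd map to $\omega$. If $\deg\omega$ is even, one of them has a zero. Both sides of the corresponding hyperplane contain some $H(v,h_B(v))$, which has positive mass for some $\nu_i$. So the halfspace is balanced.

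Now let $k=\deg\omega$ be odd. It suffices to find a bounded function $f\colon B\to\R^d$ such that
\[
F(H)=\pi\nu(H)+\int_{H\cap B}f
\]
vanishes for $H=\R^d$ and is nonzero whenever $\partial H$ meets $B$. Indeed, we can then add to $\nu_0,\nu_1,\dots,\nu_d$ the densities $C,C+f_1,\dots,C+f_d$ on $B$, with $C$ large.

We may assume that $B$ is smooth and strictly convex. To see this, take such a body $B'\subset B$ so close to $B$ that $\pi\nu(H(u,s))\ne0$ for $h_{B'}(u)\le s\le h_B(u)$. The degree is unchanged, and a solution for $B'$ works for $B$. After scaling, the interior of $B$ contains the closed unit ball. Below $|u|=1$, and we write $F(u,s)$ for $F(H(u,s))$. We build $f$ from a core and an intermediate layer.

\emph{The core.} On the unit ball take the $\R^d$-valued density whose first two coordinates are given by the function of Lemma~\ref{lem:core}, and whose other coordinates are $x_3,\dots,x_d$. Its integral over $H(u,s)$ is
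\[
F_1(u,s)=\bigl(c(s)\zeta_k(u),\ \phi(s)u_3,\ \dots,\ \phi(s)u_d\bigr),
\]
where $\phi>0$ on $(-1,1)$ and $\phi=0$ elsewhere. Thus $F_1\ne0$ exactly when $|s|<1$.

The map $\omega_0(u)=(\zeta_k(u),u_3,\dots,u_d)$ has degree $k$. By Hopf's theorem it is homotopic to $\omega$ among nowhere zero maps. So for a small $\tau>0$ there is a continuous nowhere zero $\R^d$-valued map $g$ on $\{(u,s):0\le s\le h_B(u)\}$ with
\[
g(u,s)=\omega_0(u)\ \text{ for }s\le1,\qquad g(u,s)=\pi\nu(H(u,s))\ \text{ for }s\ge h_B(u)-\tau .
\]
By the choice of $s_0$ in Lemma~\ref{lem:core},
\begin{equation}\label{eq:core}
\langle F_1,g\rangle\ge0\qquad\text{for }s_0\le s\le h_B(u).
\end{equation}

\emph{The intermediate layer.} Let $x(u)$ be the point of $\partial B$ with outer normal $u$, and let $\|\cdot\|_B$ be the gauge of $B$. Every point of $B\setminus\{0\}$ is uniquely of the form $rx(u)$ with $0<r\le1$. Define $\tilde g(rx(u))=g(u,rh_B(u))$ and
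\[
F_2(u,s)=\int_{H(u,s)\cap B}e^{-\beta\|x\|_B}\,\tilde g(x)\,dx .
\]
We claim that for large $\beta$
\begin{equation}\label{eq:layer}
\langle F_2,g\rangle>0\qquad\text{for }s_0\le s<h_B(u).
\end{equation}
Put $r=s/h_B(u)$. The halfspace $H(u,s)$ meets $rB$ only at $rx(u)$. By compactness, for every $\delta>0$ there is $\gamma>0$, independent of $(u,s)$, such that all points of $H(u,s)\cap(r+2\gamma)B$ are within $\delta$ of $rx(u)$. If $r+2\gamma\ge1$, this covers the whole domain of integration. Otherwise, note that $H(u,s)\cap(r+\gamma)B$ contains a half-ball of radius $\gamma$ centered at $rx(u)$. So the points outside $(r+2\gamma)B$ carry a share $O(\gamma^{-d}e^{-\beta\gamma})$ of the weight. Hence, as $\beta\to\infty$, the weighted mean of $\tilde g$ over $H(u,s)\cap B$ tends uniformly to $\tilde g(rx(u))=g(u,s)$. This proves \eqref{eq:layer}.

\emph{Assembling the parts.} Start with $F=\pi\nu+a_2F_2$. For large $a_2$ we have $\langle F,g\rangle>0$ on the whole range $s_0\le s\le h_B(u)$. For $s\ge h_B(u)-\tau$ this follows from the definition of $g$ and \eqref{eq:layer}; on the rest of the range $\langle F_2,g\rangle$ has a positive lower bound.

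Next add a constant density on the ball of radius $s_0$ to achieve $F(\R^d)=0$. This does not affect the range $s\ge s_0$. Finally add $a_1F_1$ with $a_1$ large. The total mass stays zero, and $\langle F,g\rangle$ stays positive for $s\ge s_0$ by \eqref{eq:core}. For $0\le s\le s_0$ the term $a_1F_1$ dominates, so $F\ne0$ there as well. The case $s<0$ follows from $F(u,s)=-F(-u,-s)$.
\end{proof}

\section{Discrete version}\label{sec:discrete}

Let $S\subset\R^d$ be a set in general position with $n$ points of each of the colors $0,\dots,d$. A hyperplane missing $S$ is \emph{balanced} if one of its sides contains exactly $m$ points of each color, for some $0<m<n$.

For $d=2$, Bereg and Kano~\cite{BK} found a balanced line when all vertices of $\conv S$ have the same color. Akopyan and Karasev~\cite{AK} found a balanced hyperplane, in any dimension, when there is no direction in which the maxima over the color classes $0,1,\dots,d$ strictly increase.

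A \emph{colored polytope} is a simplicial $d$-polytope $P$ whose vertices have colors from $\{0,\dots,d\}$. Let $N(P)$ be the number of facets whose vertices have exactly the colors $1,\dots,d$. Tilting the normal of such a facet gives a direction forbidden in~\cite{AK}. So both earlier results belong to the case $N(P)=0$ of the following theorem.

\begin{theorem}\label{thm:discrete}
Let $P$ be a colored polytope with vertices in general position. If $N(P)$ is even, then every set $S$ as above whose convex hull is the colored polytope $P$ has a balanced hyperplane. If $N(P)$ is odd, then for every sufficiently large $n$ there is such a set with no balanced hyperplane.
\end{theorem}

The images under $\pi$ of the basis vectors $e_0,\dots,e_d$ of $\R^{d+1}$ span a simplex $\Delta$ with the origin in its interior. Sending each vertex of color $i$ to $\pi e_i$ gives a simplicial map $\chi\colon\partial P\to\partial\Delta$. Counting the preimages of a facet of $\Delta$, as in Sperner's lemma (compare~\cite{B+}), we get
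\[
N(P)\equiv\deg\chi\pmod2 .
\]
In the plane the same count applies to each of the three pairs of colors. So the number of color changes has the parity of $N(P)$, and Corollary~\ref{cor:plane} is the case $d=2$ of the theorem.

\begin{lemma}\label{lem:weights}
For every sufficiently small $\kappa>0$ the following holds. For each $u\in S^{d-1}$, the vertices $v$ with $\langle v,u\rangle\ge h_P(u)-\kappa$ lie in one facet. Moreover, let $w_v\ge0$ be continuous functions on $S^{d-1}$ with positive sum, such that $w_v(u)>0$ only for these vertices. Then $\sum_vw_v\,\chi(v)$ is nowhere zero and has degree $\deg\chi$.
\end{lemma}

\begin{proof}
The first statement follows from compactness. Place the origin inside $P$ and let $\kappa<\min h_P$. The point $z(u)=\sum w_v(u)v/\sum w_v(u)$ lies in $\partial P$ and satisfies $\langle z(u),u\rangle>0$. So $z\colon S^{d-1}\to\partial P$ has degree one. The map in question is a positive multiple of $\chi\circ z$.
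\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Place the origin inside $P$. Let $B=\lambda P$ with $\lambda<1$ so close to $1$ that $(1-\lambda)h_P\le\kappa/2$, and let $\delta<(1-\lambda)\min h_P$. Then every halfspace $H(u,h_B(u))$ contains the $\delta$-ball around some vertex. It meets the $\delta$-ball around a vertex $v$ only if $\langle v,u\rangle\ge h_P(u)-\kappa$. Let $\nu_i$ put unit mass in the $\delta$-ball around each vertex of color $i$. By Lemma~\ref{lem:weights}, the map $\omega$ of Theorem~\ref{thm:completion} has degree $\deg\chi$.

Suppose that $N(P)$ is even. Choose $\lambda$ so that all points of $S$ other than the vertices lie in the interior of $B$. For small $\delta$, unit masses in the $\delta$-balls around all points of $S$ form a completion of $\nu$. So some halfspace $H_\delta$, with boundary meeting $B$, has the same mass $m_\delta\in(0,n)$ of every color.

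We round these masses as in~\cite{AK,Ma}. Along a sequence $\delta\to0$ the halfspaces $H_\delta$ converge to a halfspace $H$. The set $J=S\cap\partial H$ has at most $d$ points. For small $\delta$, the ball around a point of $S\setminus J$ lies inside $H_\delta$ if the point is in $H$, and outside $H_\delta$ otherwise. Some color is absent from $J$, so $m_\delta$ is an integer $m$. For each color, $m$ lies between the numbers of its points in the open and in the closed halfspace $H$. As $J$ is affinely independent, a small perturbation of $H$ sends the points of $J$ to any prescribed sides. We can therefore get exactly $m$ points of each color.

Suppose that $N(P)$ is odd. Take the $\nu_i$ supported in $P$, and normalize the completion given by Theorem~\ref{thm:completion}. By compactness, $|\pi\mu(H)|$ has a positive lower bound over the halfspaces whose boundary meets $B$. Form the $i$th color class of $S$ from the vertices of color $i$ and independent random points with law $\mu_i$, $n$ points in all. Almost surely $S$ is in general position, and its convex hull is $P$.

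With probability tending to one as $n\to\infty$, the proportions of the color classes in all halfspaces are uniformly close to $\mu(H)$, by the uniform law of large numbers for halfspaces~\cite{VC}. Then no hyperplane meeting $B$ is balanced. A hyperplane missing $B$ has a side disjoint from $B$. That side contains only points from the balls around the vertices of one facet, so it misses a color.
\end{proof}

\section{Prescribing the convex hulls of the supports}\label{sec:hulls}

We finish with a version of the question in which each measure has its own prescribed convex hull.

\begin{problem}
Call convex bodies $K_0,\dots,K_d\subset\R^d$ \emph{forcing} if all probability measures with $\conv\operatorname{supp}\mu_i=K_i$ have a balanced halfspace. Which families are forcing?
\end{problem}

Write $h_i=h_{K_i}$ and $\Phi=\pi(h_0,\dots,h_d)\colon S^{d-1}\to\R^d$. We assume that the bodies have no common supporting halfspace, that is, $\Phi$ is nowhere zero.

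\begin{theorem}\label{thm:hulls}
{\rm(a)} The bodies are forcing if $\deg\Phi$ is even. They are also forcing if $\deg\Phi\ne\pm1$ and no $(d-2)$-flat meets all their interiors.

{\rm(b)} If $d=2$, or if the interiors of the bodies have a common point, then the bodies are forcing if and only if $\deg\Phi$ is even.

{\rm(c)} For every $d\ge3$ there are forcing bodies with $\deg\Phi=\pm3$.
\end{theorem}

One lemma computes the degree, and another allows us to shrink the bodies.

\begin{lemma}\label{lem:degree}
Let $K_i$ be nonempty compact convex sets. Let $P$ be a colored polytope whose vertices of color $i$ lie in $K_i$, and suppose that $h_P>\min_jh_j$ on $S^{d-1}$. Then $\Phi$ is nowhere zero and $\deg\Phi=\deg\chi$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:weights} with $w_v(u)=(\langle v,u\rangle-h_P(u)+\kappa)_+$, where $\kappa<h_P-\min_jh_j$ everywhere. Let $y_i(u)$ be the total weight of color $i$. If $j$ minimizes $h_j(u)$, then $y_j(u)=0$. So $y(u)$ and $(h_0(u),\dots,h_d(u))$ are nonconstant vectors that attain their minima at the same coordinate. The linear homotopy between their images under $\pi$ avoids zero.
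\end{proof}

\begin{lemma}\label{lem:shrink}
Let $K_i'\subset K_i$ be convex bodies with $\max_ih_{K_i'}>\min_jh_j$ on $S^{d-1}$. If the $K_i'$ are not forcing, then neither are the $K_i$.
\end{lemma}

\begin{proof}
Let $\mu'_i$ be measures showing that the $K_i'$ are not forcing. Let $T$ be the compact set of halfspaces whose boundary meets every $K_j$. By the assumed inequality, both sides of such a hyperplane have positive mass for some $\mu_i'$. Hence $\pi\mu'\ne0$ on $T$. This persists if we mix each $\mu_i'$ with a small multiple of the uniform measure on $K_i$. A balanced halfspace of the new measures would have to belong to $T$, so there is none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hulls}]
(a) If each $\mu_i$ has positive density on $K_i$, then $q_i^t\to h_i$ uniformly as $t\to0$, by Dini's theorem. By \eqref{eq:quantile}, $D(\varepsilon)=\deg\Phi$ for small $\varepsilon$, and Theorem~\ref{thm:main} applies. General measures are limits of such measures in total variation. A limit $H$ of the balanced halfspaces has $\pi\mu(H)=0$, and $\partial H$ meets every $K_j$. Since $\max_ih_i>\min_jh_j$, both sides of $\partial H$ have positive mass, so $H$ is balanced.

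(b) Let $\deg\Phi$ be odd. We must show that the bodies are not forcing.

Suppose first that a closed ball $B$ of radius $\rho$, centered at the origin, lies in all the interiors. Let $\nu_i$ have density $e^{-\beta\|x\|_{K_i}}$ on $K_i$. For a unit vector $u$, let $i$ maximize and $j$ minimize the numbers $h_0(u),\dots,h_d(u)$. There is $\gamma>0$, independent of $u$, with $s/h_i(u)+2\gamma\le s/h_j(u)$ for all $s\ge\rho$. For $\rho\le s\le h_j(u)$ and $H=H(u,s)$ we have
\[
\nu_j(H)\le e^{-\beta s/h_j(u)}\vol K_j,\qquad
\nu_i(H)\ge\tfrac12\gamma^d e^{-\beta(s/h_i(u)+\gamma)}\vol B .
\]
The second inequality holds because $H\cap(s/h_i(u)+\gamma)K_i$ contains a translate of a half of $\gamma B$. So for large $\beta$ we have $\nu_i(H)>\nu_j(H)$ on this whole range. For $s>h_j(u)$ we have $\nu_j(H)=0$.

It follows that no completion in $B$ has a balanced halfspace with boundary missing $B$. The case $s=\rho$ shows that $\omega$ is linearly homotopic to $\Phi$ without zeros. Theorem~\ref{thm:completion} now gives a completion with no balanced halfspace, and its supports are the $K_i$.

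Now let $d=2$, with no assumption on the intersection. Approximate each $K_i$ by a finite subset of its interior, in general position. Let $X=X_0\cup X_1\cup X_2$ be the colored vertex set of the convex hull $P$ of these subsets. For a fine enough approximation $h_P>\min_jh_j$. By Lemma~\ref{lem:degree}, $\deg\chi$ is odd, and in particular all colors occur. Let $K_i(X)$ be the closed $\delta$-neighborhood of $\conv X_i$, for a small fixed $\delta$. By Lemma~\ref{lem:shrink} it suffices to show that the $K_i(X)$ are not forcing.

Suppose that three consecutive vertices $a,v,b$ of $P$ do not have three different colors, and let $X'=X\setminus\{v\}$. Deleting $v$ does not change $\deg\chi$. A closed halfplane missing the interior of $\conv X'$ contains at most two points of $X$, unless it contains exactly $a,v,b$. So it never contains all three colors. This means that $\max_ih_{K_i(X')}>\min_jh_{K_j(X)}$, and Lemma~\ref{lem:shrink} allows us to replace $X$ by $X'$.

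Repeating this, we reach a polygon with $3k$ periodically colored vertices, where $k=|\deg\chi|$. If $k=1$, the bodies are three small discs that no line meets simultaneously, so they are not forcing. If $k\ge3$, the sets $\conv X_i$ have a common point. Otherwise they would lie in three closed halfplanes with empty intersection, whose complements cover $X$. The $i$th complement contains a run of consecutive vertices without color $i$, hence at most two vertices, and this gives $3k\le6$. So the $K_i(X)$ have a common interior point. Their degree is odd by Lemma~\ref{lem:degree}, and the case already proved applies.

(c) Let $v_0,\dots,v_3$ be the vertices of a regular tetrahedron centered at the origin of $\R^3$. Let $I_i=[v_i,-v_i/2]$, and give color $i$ to both ends of $I_i$. The convex hull of these segments is the tetrahedron with a pyramid built on each face. Its twelve facets are the triangles $v_j,v_k,-v_i/2$ with $i,j,k$ distinct. Exactly three of them have the colors $1,2,3$. The rotation of order three about $v_0$ permutes these facets and these colors cyclically, so the facets contribute to $\deg\chi$ with the same sign. By Lemma~\ref{lem:degree} the segments have $\deg\Phi=\pm3$.

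Translate $I_i$ by $\tau\,v_0\times v_i$ for $i=1,2,3$, where $\tau>0$ is small. The degree does not change. The three translated segments lie on disjoint lines of one ruling of a one-sheeted hyperboloid of revolution with axis $\R v_0$. A line meeting all three has three points on the hyperboloid. It therefore lies in the hyperboloid and misses $I_0$. Thus no line meets all four segments.

For $d>3$, let $I_4,\dots,I_d$ be single points, namely the remaining basis vectors of $\R^d\supset\R^3$. Then $\Phi$ is homotopic to a suspension of the previous map, so its degree is still $\pm3$. No $(d-2)$-flat meets all the $I_i$. Let $K_i$ be the closed $\delta$-neighborhood of $I_i$. This does not change $\Phi$, and for small $\delta$ there is still no transversal $(d-2)$-flat, by compactness. By (a) these bodies are forcing.
\end{proof}

\begin{remark}
Part (c) shows that parity alone does not decide the problem for $d\ge3$. We do not know whether the two conditions in (a) together describe all forcing families with nowhere zero $\Phi$. By (b), any other such family would need $d\ge3$ and bodies with no common interior point.
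\end{remark}

\end{document}
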